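\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand\bG{{\mathbb G}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cA{{\mathcal A}}
\newcommand\cC{{\mathcal C}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}
\newcommand\cO{{\mathcal O}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cS{{\mathcal S}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fl{{\mathfrak l}}
\newcommand\oH{\overline{H}}
\newcommand\ant{\operatorname{ant}}
\newcommand\charc{\operatorname{char}}
\newcommand\id{\operatorname{id}}
\newcommand\tors{\operatorname{tors}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Hom{\operatorname{Hom}}
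\newcommand\Ima{\operatorname{Im}}
\newcommand\Kern{\operatorname{Ker}}
\newcommand\Lie{\operatorname{Lie}}
\newcommand\Spf{\operatorname{Spf}}
\newcommand\Ta{\operatorname{T}}
\newcommand\Tor{\operatorname{Tor}}

\title{Chevalley's structure theorem for formal group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a complete discrete valuation ring of characteristic $0$.
We prove that every smooth commutative formal group scheme over $R$ with
connected special fiber is an extension of a formal abelian scheme by an
affine formal group scheme. In mixed characteristic, with perfect residue
field, we classify these groups up to isogeny and identify the anti-affine
ones. We deduce from the structure theorem that the coherent cohomology
ring of any flat formal group scheme, modulo the closure of its torsion,
is an exterior algebra of finite rank over the ring of functions.
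The structure theorem fails when $R$ has characteristic $p$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The structure of algebraic groups over a field rests on two theorems.
By Chevalley's theorem, a connected group is an extension of an abelian
variety by an affine group. By the affinization theorem, any group $G$ is
an extension of an affine group by a group $G_{\ant}$ which is
\emph{anti-affine}, that is, has only constant functions. The anti-affine
groups are classified in \cite{Br09, Sancho}. From this, Brion deduced in
\cite{Br13} that $H^*(G) := H^*(G,\cO_G)$ is the exterior algebra of a
free $\cO(G)$-module of finite rank. He asked what happens over a discrete
valuation ring, where the structure of anti-affine groups was unknown.

\medskip

Let $R$ be a complete discrete valuation ring with uniformizer $\pi$,
fraction field $K$ and residue field $k$. A flat group scheme of finite
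type over $R$ is glued from its generic fiber, to which the above theory
applies, and its $\pi$-adic completion. This article is about the second
piece. By a \emph{formal group scheme} $G$ we mean a compatible system of
flat group schemes of finite type $G_n$ over the rings $R/\pi^n$. Thus the
special fiber $G_k$ is an algebraic group, and the generic fiber $G_K$ is
a quasi-compact rigid analytic group.

\medskip

Chevalley's theorem is false for group schemes over $R$. For instance,
take an abelian surface over $R$ whose generic fiber is simple and whose
special fiber contains an elliptic curve $E_0$. The dilatation of $E_0$ is
a smooth group scheme which is neither affine nor proper, and its generic
fiber has no non-trivial proper connected subgroup. Our first result
implies that its completion nevertheless maps onto an elliptic curve.

\begin{theorem}\label{thm:che}
Assume that $\charc(K) = 0$. Let $G$ be a smooth commutative formal group
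scheme with connected special fiber. Then there is an exact sequence of
formal group schemes
\[ 0 \longrightarrow L \longrightarrow G \longrightarrow A
\longrightarrow 0, \]
where $L$ is affine and $A$ is a formal abelian scheme. Moreover, $G$ is
isogenous to an extension of a formal semi-abelian scheme by a vector
group.
\end{theorem}

No extension of $R$ is needed, and there is no hypothesis on $k$ or on
ramification. An \emph{isogeny} is a homomorphism which has an inverse up
to multiplication by a positive integer. Unlike the Albanese variety, the
quotient $A$ is in general not unique, even up to isogeny. In the above
example, in mixed characteristic and with $k$ perfect, \emph{every} lift
of $E_0$ occurs (Example~\ref{ex:sur}).

\medskip

There is however a canonical description. Suppose that $\charc(K) = 0$ and
that $k$ is perfect of characteristic $p > 0$. For a semi-abelian variety
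$S$ over $k$, let $D(S)$ be the covariant Dieudonn\'e isocrystal of
$S[p^{\infty}]$, and $D(S)_K$ its scalar extension to $K$. A
sub-isocrystal $D'$ corresponds to a $p$-divisible group up to isogeny,
whose dimension we denote by $d(D')$. A \emph{triple} $(S,\fg,h)$ consists
of such an $S$, a finite-dimensional $K$-vector space $\fg$, and a linear
map $h : D(S)_K \to \fg$ such that
\begin{equation}\label{eqn:ineq}
\dim h(D'_K) \geq d(D') \quad
\text{for all sub-isocrystals } D' \subset D(S).
\end{equation}
A morphism $(S,\fg,h) \to (S',\fg',h')$ consists of
$\varphi \in \Hom(S,S') \otimes \bQ$ and a linear map
$\psi : \fg \to \fg'$ such that $\psi \circ h = h' \circ D(\varphi)$.

\begin{theorem}\label{thm:cla}
Under these assumptions, the category of smooth commutative formal group
schemes with connected special fiber, up to isogeny, is equivalent to the
category of triples. In the triple of $G$, the variety $S$ is the largest
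semi-abelian quotient of $G_k$, and $\fg = \Lie(G_K)$.

We have $\cO(G) = R$ if and only if $h$ is surjective and
$D(\varphi)(\Kern h) \neq 0$ for every non-zero homomorphism $\varphi$
from $S$ to a torus.
\end{theorem}

This classifies the smooth anti-affine formal group schemes up to isogeny.
Their special fibers may have unipotent parts, although anti-affine groups
over $k$ have none.

\medskip

We now turn to arbitrary formal group schemes and to cohomology. The
$R$-modules $H^i(G)$ may have unbounded torsion (Example~\ref{ex:tor}). We
denote by $\oH^i(G)$ the $\pi$-adic completion of $H^i(G)/\tors$, so that
$\oH^i(G) \otimes K$ is the largest Hausdorff quotient of $H^i(G_K,\cO)$.

\begin{theorem}\label{thm:coh}
Assume that $\charc(K) = 0$, and let $G$ be any formal group scheme. Then
$G$ is an extension of an affine formal group scheme by a commutative one,
$G_{\ant}$, such that $\cO(G_{\ant}) = R$. There is an isomorphism of
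graded $\cO(G)$-algebras
\[ \oH^*(G) \cong \cO(G) \otimes_R \Lambda^*(R^{g-u}), \]
where $g$ and $u$ are the dimensions of the abelian and the unipotent
parts of the geometric special fiber of $G_{\ant}$.
\end{theorem}

For a flat separated group scheme $\cG$ of finite type over $R$ with
completion $G$, this computes the largest divisible submodule of
$H^i(\cG,\cO_{\cG} \otimes K/R)$. Indeed, that submodule is
$\oH^i(G) \otimes K/R$ by Lemma~\ref{lem:kun}.

\medskip

The earlier structure theorems for rigid groups that we know of concern
proper groups \cite{Lut}, analytifications of algebraic groups
\cite{Maculan}, and $p$-divisible groups \cite{Fargues, Gerth}. For the
commutative groups in these classes, the $p$-adic logarithm is surjective;
this property is studied in \cite{HWZ}. For formal semi-abelian schemes,
Theorem~\ref{thm:cla} is known: it combines the theories of Serre--Tate
and Grothendieck--Messing with theorems of Colmez--Fontaine, Breuil and
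Kisin. We use that case in the proof. Our results also have counterparts
for complex Lie groups. A toroidal group fibers over compact tori in many
ways, and the Hausdorff quotient of its cohomology is an exterior algebra
(see \cite{AK}).

\medskip

The proof of Theorem~\ref{thm:che} uses no $p$-adic Hodge theory. We show
that the logarithm of $G_K$ is \emph{not} surjective if the geometric
special fiber contains $\bG_a$. Some line of the Lie algebra then lies
outside the image. The one-parameter subgroup in that direction stops
growing at a finite radius, and so is closed and affinoid. We divide by it
and argue by induction. The other two theorems are then reduced to vector
extensions of semi-abelian schemes.

\medskip

Theorem~\ref{thm:che} fails if $\charc(K) > 0$, and also for
non-commutative groups (Examples~\ref{ex:pos} and~\ref{ex:hei}). Two parts
of Brion's problem are not treated here: the torsion of $H^*(G)$, and the
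structure of anti-affine groups when $\charc(K) > 0$.

\medskip

Section~\ref{sec:fgs} contains preliminaries. The reduction of
Theorem~\ref{thm:coh} to anti-affine groups is carried out in
Section~\ref{sec:aff}. We prove Theorem~\ref{thm:che} in
Section~\ref{sec:che}, and apply it to cohomology in
Section~\ref{sec:coh}. Section~\ref{sec:fin} gives the classification and
the examples.

\section{Formal group schemes}
\label{sec:fgs}

We assume that $\charc(K) = 0$, except in Example~\ref{ex:pos}. Formal
schemes are $\pi$-adic, flat, separated and topologically of finite type
over $R$. A formal scheme is affine if and only if its special fiber is.
A \emph{subgroup} of a formal group scheme is always closed and flat. We
refer to \cite{BL} for formal and rigid geometry. By Cartier's theorem,
every rigid analytic group over $K$ is smooth (see \cite[\S 1]{Fargues}).

A \emph{vector group} is a power of $\bG_a = \Spf R\langle t \rangle$.
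Homomorphisms of vector groups are linear since $\charc(K) = 0$, so we
identify a vector group with its Lie algebra. A formal torus, abelian
scheme or semi-abelian scheme is a smooth commutative formal group scheme
whose special fiber is of that type.

\begin{lemma}\label{lem:quo}
Let $G$ be a formal group scheme.

{\rm (i)} Every closed (normal) analytic subgroup of $G_K$ is the generic
fiber of a unique (normal) subgroup of $G$.

{\rm (ii)} For any subgroup $H$, the quotient $G/H$ is a formal scheme and
$G \to G/H$ is a faithfully flat $H$-torsor. The quotient is smooth if $G$
is smooth, and is a formal group scheme if $H$ is normal.

{\rm (iii)} For some finite extension $R'$ of $R$, there is a smooth
formal group scheme $\tilde G$ over $R'$ and a finite surjective
homomorphism $\tilde G \to G_{R'}$ which is an isomorphism on generic
fibers.
\end{lemma}

\begin{proof}
For (i), take the schematic closure. For (ii), apply
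\cite[Exp.~VIA, Thm.~3.2]{SGA3} over each Artinian ring $R/\pi^n$; these
quotients commute with base change.

For (iii), the reduced fiber theorem \cite[Thm.~2.1]{BLR95} gives $R'$ and
a finite morphism $\tilde G \to G_{R'}$ which is an isomorphism on generic
fibers, where $\tilde G$ has geometrically reduced special fiber. Then
$\tilde G \times \tilde G$ has reduced special fiber, so its structure
sheaf $\cO$ is integrally closed in $\cO[1/\pi]$. Hence the multiplication
lifts to $\tilde G$, and likewise the inverse and the unit. The special
fiber is a geometrically reduced group, and thus is smooth.
\end{proof}

\begin{lemma}\label{lem:lif}
Let $G$ be smooth and commutative. Every subtorus of $G_k$ lifts to a
subgroup of $G$ which is a formal torus. If $\charc(k) = 0$, then every
vector subgroup of $G_k$ lifts to a vector subgroup of $G$.
\end{lemma}

\begin{proof}
Lift the given group to a formal torus or vector group $H$. As $H$ is
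affine and $G$ is smooth, a homomorphism $H_n \to G_n$ lifts to a morphism
$f : H_{n+1} \to G_{n+1}$. Then $f(x+y) - f(x) - f(y)$ is a symmetric
$2$-cocycle of $H_k$ with values in $\Lie(G_k)$. In both cases it is a
coboundary, so that $f$ may be corrected to a homomorphism. The resulting
map $H \to G$ is a closed immersion, since it is so modulo $\pi$.
\end{proof}

Assume for the moment that $\charc(k) = p > 0$ and that $G$ is smooth and
commutative. For $c \geq 1$, let $G^{(c)}$ be the congruence subgroup of
level $\pi^c$. This is the formal group scheme whose points with values in
a formal scheme $X$ are the morphisms $X \to G$ which are trivial modulo
$\pi^c$. It is not a subgroup in our sense: its generic fiber is a closed
polydisc, which is an open subgroup of $G_K$. We say that $c$ is
\emph{large} if $\pi^c \in p^2R$. The logarithm and exponential of the
formal group law of $G$ then give inverse isomorphisms
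\begin{equation}\label{eqn:log}
G^{(c)} \cong \pi^c \Lie(G),
\end{equation}
where the right-hand side is a vector group. Also, since
$[p](t) = pt + (\text{terms of degree} \geq 2)$, we have for any point $x$
of $G$ and any topologically nilpotent scalar $a$:
\begin{equation}\label{eqn:con}
x \equiv 0 \bmod a \quad \Longrightarrow \quad
px \equiv 0 \bmod (pa,a^2).
\end{equation}

We return to an arbitrary $k$. For a formal scheme $X$, define $H^i(X)$
and $\oH^i(X)$ as in the introduction, and put
\[ M^i(X) := H^i(X,\cO_X \otimes K/R), \qquad \Ta(M) := \Hom_R(K/R,M). \]
Then $\oH^*(X)$ is a graded-commutative algebra with
$\oH^0(X) = \cO(X)$. Its formation commutes with finite extensions of $R$.
The algebra $\oH^*(X)_K$ is unchanged by finite morphisms which are
isomorphisms on generic fibers.

\begin{lemma}\label{lem:kun}
We have $\oH^i(X) = \Ta(M^i(X))$. For formal schemes $X$ and $Y$, the
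cross product is an isomorphism
$\oH^*(X) \,\widehat{\otimes}\, \oH^*(Y) \to \oH^*(X \times Y)$.
\end{lemma}

\begin{proof}
Let $C$ be the \v{C}ech complex of a finite affine covering of $X$, with
cocycles $Z^i$ and cohomology $H^i$. The modules $C^i$, $Z^i$ and
$C^i/Z^i$ are complete and torsion-free, so $\Hom(K,-)$ and $\Ext^1(K,-)$
vanish on them. Hence $\Hom(K,H^{i+1}) = 0$, and thus $\Ta(H^{i+1}) = 0$.
Now apply $\Ta$ to the exact sequence
\[ 0 \longrightarrow H^i \otimes K/R \longrightarrow H^i(C \otimes K/R)
\longrightarrow H^{i+1}_{\tors} \longrightarrow 0. \]
As $\Ta(H^i \otimes K/R)$ is the completion of $H^i/\tors$, this gives the
first assertion. It holds for any bounded complex of complete torsion-free
modules.

A complete torsion-free module is the completion of a free module. So the
surjections $C^i \to C^i/Z^i$ and $Z^i \to \oH^i(C)$ split, and
$C \cong \oH^*(C) \oplus C'$, where the first summand has zero
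differential and $\oH^*(C') = 0$. The cohomology of $X \times Y$ is
computed by the completed tensor product of \v{C}ech complexes. Thus it
suffices to show that $\oH^*(C' \,\widehat{\otimes}\, D) = 0$ for any
bounded complex $D$ of complete torsion-free modules.

By the K\"unneth formula, the cohomology of $(C' \otimes K/R) \otimes D$
is built by extensions from modules $M \otimes H$ and $\Tor_1(M,H)$, where
$M$ is a torsion module with $\Ta(M) = 0$, and $H$ is some module.
Embedding $H_{\tors}$ in a direct sum of copies of $K/R$, we embed
$\Tor_1(M,H)$ in a direct sum of copies of $M$. Next, $H$ has a basic
submodule $H_0$, that is, a pure submodule which is a direct sum of cyclic
modules and has divisible quotient (see \cite{KT}). Then
$M \otimes H = M \otimes H_0$ is a direct sum of copies of $M$ and of
modules $M/\pi^n M$. In both cases $\Ta$ vanishes.
\end{proof}

\section{The affine quotient}
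\label{sec:aff}

In this section $G$ is any formal group scheme. We say that $G$ is
\emph{anti-affine} if $\cO(G) = R$.

\begin{proposition}\label{prop:aff}
There is a normal anti-affine subgroup $G_{\ant}$ of $G$ such that
$G/G_{\ant}$ is affine, with algebra $\cO(G)$. Its generic fiber is
central in the neutral component of $G_K$. In particular, $G_{\ant}$ is
commutative.
\end{proposition}

\begin{proof}
Let $N_K \subset G_K$ be the closed analytic subspace defined by the
equations $f = f(e)$, where $f \in \cO(G)$. By Lemma~\ref{lem:kun}, the
function $f(yxz)$ on $G^3$ is a convergent sum of products
$f_1(y) f_2(x) f_3(z)$. Hence $f(yxz) = f(yz)$ whenever $x$ is a point of
$N_K$. It follows that $N_K$ is a normal subgroup. Let $N \subset G$ be
its closure, and $Q := G/N$. Then $\cO(Q) = \cO(G)$, and $e$ is the only
point of $Q_K$ at which $f = f(e)$ for all $f \in \cO(Q)$.

We claim that $Q$ is affine. By Lemma~\ref{lem:quo}(iii), we may assume
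that $Q$ is smooth, as affineness descends along finite surjective
morphisms. If $Q_k$ is not affine, then its anti-affine subgroup
$(Q_k)_{\ant}$ has a non-zero abelian quotient. Choose a prime $\ell$
invertible in $k$. After an unramified extension of $R$, we find a
rational point of order $\ell$ in $(Q_k)_{\ant}$. Since
$H^2(\bZ/\ell,\Lie(Q_k)) = 0$, it lifts to a point $x \in Q(R)$ of order
$\ell$.

Let $\tau$ be the automorphism of $\cO(Q)$ given by translation by $x$. It
is trivial modulo $\pi$, because $\cO(Q)/\pi \subset \cO(Q_k)$ and
$(Q_k)_{\ant}$ acts trivially on $\cO(Q_k)$. So
$1 + \tau + \cdots + \tau^{\ell-1}$ is invertible, and $\tau^{\ell} = 1$
forces $\tau = 1$. Then $f(x) = f(e)$ for all $f$, a contradiction. This
proves the claim.

Next, let $N' \subset N$ be obtained from $N$ by the same construction.
Then $G/N' \to Q$ is a torsor under the affine group $N/N'$, so $G/N'$ is
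affine. But every function on $G$ is constant on $N$. Thus $N' = N$, that
is, $\cO(N) = R$.

Finally, $N_K$ is connected and has only constant functions. So it acts
trivially by conjugation on the finite-dimensional quotients of the local
ring of $G_K$ at $e$ by powers of the maximal ideal. Hence it centralizes
the neutral component of $G_K$.
\end{proof}

\begin{lemma}\label{lem:tri}
Let $N$ be an anti-affine formal group scheme, $X$ an affine formal
scheme, and $\nu \in N(X)$. Then translation by $\nu$ acts trivially on
$\oH^*(X \times N) = \cO(X) \,\widehat{\otimes}\, \oH^*(N)$.
\end{lemma}

\begin{proof}
Let $\mu$ be the multiplication of $N$. The translation is $\cO(X)$-linear
and sends $\gamma \in \oH^i(N)$ to $(\nu^* \otimes \id)\, \mu^*(\gamma)$.
As $\oH^0(N) = R$, the component of $\mu^*(\gamma)$ of bidegree $(0,i)$ is
$1 \otimes \gamma$. The other components are killed by
$\nu^* \otimes \id$, since $X$ is affine.
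\end{proof}

The next result is the analogue of \cite[Prop.~3.2]{Br13}, and is likewise
obtained by descent along the quotient morphism.

\begin{proposition}\label{prop:red}
There is an isomorphism of graded $\cO(G)$-algebras
$\oH^*(G) \cong \cO(G) \,\widehat{\otimes}\, \oH^*(G_{\ant})$.
\end{proposition}

\begin{proof}
Write $N = G_{\ant}$ and $Q = G/N$. Let $X$ be the disjoint union of the
members of a finite affine open covering of $G$, and $X' := X \times_Q X$.
Then $X \to Q$ is a faithfully flat morphism of affine formal schemes, and
$X \times_Q G \cong X \times N$. Flat base change and descent modulo
$\pi^n$ give, in the direct limit, an exact diagram
\[ 0 \longrightarrow M^i(G) \longrightarrow M^i(X \times N)
\rightrightarrows M^i(X' \times N). \]
The two arrows come from the two projections $X' \to X$, one of them being
twisted by a translation by a point of $N(X')$. Apply the left exact
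functor $\Ta$. By Lemmas~\ref{lem:kun} and~\ref{lem:tri}, pull-back
identifies $\oH^*(G)$ with the equalizer of the two untwisted maps
\[ \cO(X) \,\widehat{\otimes}\, \oH^*(N) \rightrightarrows
\cO(X') \,\widehat{\otimes}\, \oH^*(N). \]
Since $\oH^*(N)$ is the completion of a free module, this equalizer is
$\cO(Q) \,\widehat{\otimes}\, \oH^*(N)$.
\end{proof}

\section{Affine subgroups of a commutative group}
\label{sec:che}

The following proposition is the main step of the article.

\begin{proposition}\label{prop:key}
Assume that $\charc(k) = p > 0$. Let $G$ be a smooth commutative formal
group scheme such that $G_k$ is connected and $G_{\bar k}$ is not
semi-abelian. Then $G$ has a subgroup of relative dimension $1$ whose
special fiber is killed by a power of $p$.
\end{proposition}

\begin{proof}
Fix $c$ such that $c - 1$ is large. View $\fg := \Lie(G_K)$ as a rigid
affine space, with the norm whose unit ball is $\pi^c \Lie(G)$. Put
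\[ \Gamma_0 := G^{(c)}_K, \qquad \Gamma_n := [p^n]^{-1}(\Gamma_0). \]
The $\Gamma_n$ form an increasing sequence of quasi-compact open subgroups
of $G_K$. As in \cite{Fargues}, the formula $\log x = p^{-n} \log(p^n x)$
extends (\ref{eqn:log}) to compatible \'etale homomorphisms
$\log : \Gamma_n \to \fg$. Their kernels are the finite \'etale groups
$G_K[p^n]$.

Choose a complete algebraically closed extension $C$ of $K$ whose residue
field $\tilde C$ is transcendental over $k$, so that
$\bar k \subsetneq \tilde C$. Let $\Gamma(C) := \bigcup_n \Gamma_n(C)$. By
(\ref{eqn:con}), this is the group of those $x \in G(\cO_C)$ whose
reduction $\bar x \in G_k(\tilde C)$ is killed by a power of $p$.

\smallskip

\emph{Step 1: the map $\log : \Gamma(C) \to \fg \otimes C$ is not
surjective.}

Let $U$ be the largest smooth connected unipotent subgroup of
$G_{\bar k}$. Then $U \neq 0$, and $p^m U = 0$ for some $m$. The quotient
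$G_{\bar k}/U$ is semi-abelian, so its torsion points over $\tilde C$ are
defined over $\bar k$. Hence for any $y \in \Gamma(C)$ we have
$\bar y \in U(\tilde C) + G_k(\bar k)$, and thus
\[ p^m \bar y \in G_k(\bar k). \]
Choose a point of $U(\tilde C)$ which is not defined over $\bar k$. As $G$
is smooth, it is the reduction of some $x \in G(\cO_C)$, and then
$x \in \Gamma(C)$. Suppose that $p^{-m} \log x = \log y$ with
$y \in \Gamma(C)$. Then $x - p^m y$ is a torsion point, hence is algebraic
over $K$, and its reduction lies in $G_k(\bar k)$. So
$\bar x \in G_k(\bar k)$, a contradiction.

\smallskip

\emph{Step 2: a direction in which the logarithm is bounded.}

As $\log \Gamma(C)$ is a proper subgroup of $\fg \otimes C$, there is a
line $\fl \subset \fg$, defined over $K$, such that $\fl \otimes C$ is not
contained in $\log \Gamma(C)$. Let $L_n$ be the neutral component of
$\Gamma_n \cap \log^{-1}(\fl)$. This is a closed subgroup of $\Gamma_n$
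which is quasi-compact, geometrically connected and of dimension $1$. We
have $L_n \subset L_{n+1}$.

The morphism $\log : (L_n)_C \to \fl_C$ is \'etale. So its image is a
connected quasi-compact open subspace of the affine line
\cite[II, Cor.~5.11]{BL}. Such a subspace is a closed disc with finitely
many open discs removed \cite[Chap.~2]{FvdP}. The image is also a
subgroup, and contains all but finitely many residue classes of that
closed disc. Hence it is the whole disc, which is centered at $0$. By the
choice of $\fl$, the radii of these discs are bounded. Thus we may fix $n$
such that $|\log| \leq |p|^{-n}$ on $L_m$ for all $m$.

\smallskip

\emph{Step 3: we have $L_{n+1} = L_n$.}

By Step 2, the formula $x \mapsto p^n x - \exp(p^n \log x)$ defines a
homomorphism $L_{n+1} \to \Gamma_{n+1}$. It takes values in the kernel of
$\log$, which is finite and \'etale. So it is zero, as $L_{n+1}$ is
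connected. Thus $p^n L_{n+1} \subset \Gamma_0$, that is,
$L_{n+1} \subset \Gamma_n$. By connectedness again, $L_{n+1} = L_n$.

\smallskip

\emph{Step 4: the subgroup $L_n$ is closed in $G_K$.}

The closed polydisc $\Gamma' := G^{(c-1)}_K$ satisfies
$\Gamma_0 \subset \Gamma' \subset \Gamma_1$. Let $Y$ be the complement in
$G_K$ of the open polydisc with the same radius as $\Gamma'$. On an affine
open subset of $G$ where the ideal of the zero section is
$(f_1,\ldots,f_r)$, the set $Y$ is defined by
$\max_i |f_i| \geq |\pi|^{c-1}$. So $Y$ is a quasi-compact open subspace,
disjoint from $\Gamma_0$, and we have an admissible covering
\[ G_K = [p^n]^{-1}(\Gamma') \cup [p^n]^{-1}(Y). \]
The second member does not meet $L_n$. The first one contains $L_n$ and is
contained in $\Gamma_{n+1}$, in which $L_n = L_{n+1}$ is closed. Hence
$L_n \to G_K$ is a closed immersion.

\smallskip

By Lemma~\ref{lem:quo}, $L_n$ is the generic fiber of a subgroup $L$ of
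$G$ of relative dimension $1$. Every point of $L_k(\bar k)$ is the
reduction of a point of $L_n \subset \Gamma_n$, and hence is killed by
$p^n$. So $p^n L_k$ is infinitesimal, and $L_k$ is killed by a power of
$p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:che}]
We first construct an affine subgroup $H$ of $G$ such that $\cS := G/H$ is
semi-abelian and $H$ is isogenous to a vector group $V$. If
$\charc(k) = 0$, we take for $H = V$ a lift of the unipotent part of $G_k$
(Lemma~\ref{lem:lif}).

Let $\charc(k) = p > 0$. Quotients of $G$ are smooth with connected
special fiber. So Proposition~\ref{prop:key} and induction on the
dimension give a subgroup $H$ such that $G/H$ is semi-abelian and $H_k$ is
killed by a power of $p$. Then $H_{\bar k}$ has no non-zero abelian
subquotient, so $H$ is affine.

Take $c$ large, and put $V := \pi^c \Lie(G) \cap \Lie(H_K)$. Under
(\ref{eqn:log}), the group $H_K \cap G^{(c)}_K$ is a closed subgroup of an
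additive polydisc. Its neutral component is the generic fiber of $V$,
since $\charc(K) = 0$. Its group of components is finite and embeds in the
quotient polydisc, so is trivial. By (\ref{eqn:con}), the homomorphism
$[p^m] : H \to G$ factors through $G^{(c)}$ for some $m$. We thus obtain
homomorphisms
\[ \lambda := \log \circ [p^m] : H \longrightarrow V, \qquad
\exp : V \longrightarrow H, \]
and both of their composites are $[p^m]$. This completes the construction.

By Lemma~\ref{lem:lif}, the maximal torus of $\cS_k$ lifts to a formal
torus $T \subset \cS$. Then $A := \cS/T$ is a formal abelian scheme. The
kernel $L$ of $G \to A$ is an extension of $T$ by $H$, so is flat and
affine. This is the first assertion.

The second assertion is clear if $\charc(k) = 0$. Otherwise, let
$G' := (G \times V)/H$, where $H$ is embedded by
$x \mapsto (x,-\lambda(x))$. This is an extension of $\cS$ by $V$. The
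natural map $G \to G'$ and the map $G' \to G$,
$(x,v) \mapsto p^m x + \exp v$, compose to $[p^m]$ in both orders.
\end{proof}

Note that $\dim(A)$ and $\dim(V)$ are the dimensions of the abelian and
the unipotent parts of $G_{\bar k}$. Also, among smooth commutative groups
with connected special fiber, being anti-affine is invariant under
isogeny. Indeed, $[n]$ is \'etale on the connected group $G_K$, so that
$[n]^*$ is injective on $\cO(G)$.

\section{The cohomology of an anti-affine formal group scheme}
\label{sec:coh}

\begin{proposition}\label{prop:ant}
Let $N$ be an anti-affine formal group scheme, and let $g$, $u$ be the
dimensions of the abelian and the unipotent parts of $N_{\bar k}$. Then
$\oH^1(N)$ is free of rank $g-u$, and $\oH^*(N)$ is its exterior algebra.
\end{proposition}

\begin{proof}
\emph{Step 1: weights.}
By Proposition~\ref{prop:aff} and Lemma~\ref{lem:kun},
$\cH := \oH^*(N)_K$ is a graded commutative and cocommutative Hopf algebra
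in Banach spaces, with $\cH^0 = K$. We use the classical convolution
logarithm (see \cite{Patras}). Let $\varepsilon$ be the unit for the
convolution product $*$ of endomorphisms of $\cH$. Then
$(\id - \varepsilon)^{*(i+1)}$ vanishes on $\cH^i$. So
$e_1 := \log_*(\id)$ is defined, and
\[ [n]^* = \id^{*n} = \sum_{w \geq 0} n^w e_w, \qquad
e_w := e_1^{*w}/w!, \]
the sum being finite in each degree. As $[m]^*[n]^* = [mn]^*$, the $e_w$
are orthogonal idempotents with sum $\id$.

It follows that $[n]^*$ is invertible for $n \geq 1$. Hence isogenies of
anti-affine groups induce isomorphisms on $\cH$. Moreover, the algebra
$\cH$ is topologically generated by
\[ P := \Ima(e_1) = \Kern([n]^* - n) \qquad (n \geq 2). \]
We will show that $P$ lies in degree $1$ and has dimension $g-u$.

\smallskip

\emph{Step 2: reduction to a vector extension.}
We may extend $R$, and assume that $N$ is smooth by
Lemma~\ref{lem:quo}(iii). Its special fiber is connected, since
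$\cO(N) = R$. By Theorem~\ref{thm:che} and Step~1, we may assume that $N$
is an extension of a formal semi-abelian scheme by a vector group $V$ of
dimension $u$. Lift the maximal torus of $N_k$ to $T \subset N$; we may
assume that $T$ is split. Then $E := N/T$ is an extension
\[ 0 \longrightarrow V \longrightarrow E
\stackrel{\alpha}{\longrightarrow} A \longrightarrow 0, \]
where $A$ is a formal abelian scheme of dimension $g$. Decomposing the
direct image of $\cO_N$ on $E$ according to the characters of $T$, we see
that $\oH^*(E)$ is the $T$-invariant direct summand of $\oH^*(N)$. By
Lemma~\ref{lem:tri} with $X = T$, this is all of $\oH^*(N)$. So we may
assume that $N = E$.

\smallskip

\emph{Step 3: computation of $P$.}
Let $\cF \subset \alpha_*(\cO_E)$ be the subsheaf of functions of degree
at most $1$ along the fibers, and $\cQ$ the quotient sheaf. Both are flat
over $R$, and $[n]^*$ acts on their cohomology. Write $M^i(\cF)$ for
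$H^i(A,\cF \otimes K/R)$, and likewise for $\cQ$. Put $n := p$ if
$\charc(k) = p > 0$, and $n := 2$ otherwise. Let $\Theta := [n]^* - n$.

We claim that $\Theta$ acts on $M^i(\cQ)$ as $n$ times an automorphism.
Suppose first that $n = p$. In local trivializations of $\alpha$, the map
$[p]$ has the form $(a,v) \mapsto (pa, pv + b(a))$. So the pull-back of
any function is congruent modulo $p^2$ to a section of $\cF$. Hence
$[p]^* = p^2 \phi$ on $\cQ$ for some map of sheaves
$\phi : \cQ \to [p]_*\cQ$. Then $\Theta = -p(1 - p\phi)$, and $1 - p \phi$
is invertible on the torsion module $M^i(\cQ)$.

Suppose next that $\charc(k) = 0$. The filtration of $\cQ \otimes K/R$ by
the degree is exhaustive, with subquotients
$\cO_A \otimes S^m(V^{\vee}) \otimes K/R$ for $m \geq 2$. Recall that
$H^1(A)$ is free of rank $g$, that $H^*(A) = \Lambda^*(H^1(A))$, and that
$[n]^* = n^i$ on $H^i(A)$ (see \cite[2.5.2]{BBM}). So $\Theta$ acts on the
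$i$-th cohomology of these subquotients by the unit $2^{i+m} - 2$. This
proves the claim.

Now consider the exact sequence
\[ M^{i-1}(\cQ) \stackrel{\partial}{\longrightarrow} M^i(\cF)
\longrightarrow M^i(E) \longrightarrow M^i(\cQ) \]
in the category of $R$-modules modulo those killed by a power of $\pi$. In
that category $\Theta$ is invertible on $M^*(\cQ)$. Also, $M^i(\cF)$ has
finite length there, because $\cF$ is coherent and $A$ is proper. So
$\Theta$ is surjective, and hence bijective, on the image of $\partial$.
It follows that $\Theta$ has the same kernel on $M^i(\cF)$ and on
$M^i(E)$. Applying $\Ta(-)_K$, we get
\[ P^i = \Kern\big(\Theta : H^i(A,\cF)_K \to H^i(A,\cF)_K\big). \]

There is an exact sequence
$0 \to \cO_A \to \cF \to \cO_A \otimes V^{\vee} \to 0$. The operator
$[n]^*$ acts by $n^i$ on $H^i(A)$, and by $n^{i+1}$ on
$H^i(A) \otimes V^{\vee}$. Therefore $P^i = 0$ for $i \geq 2$, and we have
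an exact sequence
\[ 0 \longrightarrow P^0 \longrightarrow V^{\vee}_K \longrightarrow
H^1(A)_K \longrightarrow P^1 \longrightarrow 0. \]
As $\cH^0 = K$, we have $P^0 = 0$. So $P = P^1$ has dimension $g-u$.

\smallskip

\emph{Step 4: the integral statement.}
We return to the original $N$ and $R$. We have shown that $\cH$ is
generated by $\cH^1$, which has dimension $g-u$. So $\oH^*(N)$ is a Hopf
algebra which is free of finite rank over $R$. The homomorphism of Hopf
algebras $\Lambda^*(\oH^1(N)) \to \oH^*(N)$ is surjective after inverting
$\pi$. It is also injective modulo $\pi$: a non-zero homogeneous element
of least degree in the kernel would be primitive of degree at least $2$,
and an exterior algebra has no such element. Hence this homomorphism is an
isomorphism.
\end{proof}

Theorem~\ref{thm:coh} is the conjunction of Propositions~\ref{prop:aff},
\ref{prop:red} and~\ref{prop:ant}.

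\section{The classification}
\label{sec:fin}

\subsection{Proof of Theorem~\ref{thm:cla}}

In this subsection, $k$ is perfect of characteristic $p > 0$. Let $\cC$ be
the category of smooth commutative formal group schemes with connected
special fiber, with morphisms $\Hom(G,G')_{\bQ} := \Hom(G,G') \otimes \bQ$.
For $G$ in $\cC$, let $S(G)$ be the largest semi-abelian quotient of
$G_k$. The kernel of $G_k \to S(G)$ is killed by a power of $p$.

A formal semi-abelian scheme $\cS$ has a universal vector extension
\[ 0 \longrightarrow F(\cS) \longrightarrow E(\cS) \longrightarrow \cS
\longrightarrow 0, \]
which is the pull-back of that of its abelian quotient (see \cite{MM}).
Every extension of $\cS$ by a vector group $V$ is the push-out of $E(\cS)$
by a unique linear map $F(\cS) \to V$. As $\Hom(\cS,\bG_a) = 0$, it
follows that $\Hom(E(\cS),\bG_a) = 0$.

Part (ii) of the next lemma extends to an arbitrary target the lifting
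argument behind the crystalline nature of $E(\cS)$ in \cite{Messing}.

\begin{lemma}\label{lem:hom}
Let $G$ be an object of $\cC$.

{\rm (i)} For any vector group $V$, differentiation is a bijection
\[ \Hom(V,G)_{\bQ} \longrightarrow \Hom_K(V \otimes K,\Lie(G_K)). \]

{\rm (ii)} For any formal semi-abelian scheme $\cS$, reduction is a
bijection
\[ \Hom(E(\cS),G)_{\bQ} \longrightarrow \Hom(\cS_k,S(G))_{\bQ}. \]
\end{lemma}

\begin{proof}
Fix a large $c$. In (i), injectivity holds since $\charc(K) = 0$, and
surjectivity follows from (\ref{eqn:log}).

For (ii), suppose that $f : E(\cS) \to G$ induces zero on semi-abelian
quotients. Then $p^m f$ is trivial modulo $\pi$ for some $m$. By
(\ref{eqn:con}), it is trivial modulo $\pi^c$ for a larger $m$. It then
factors through the vector group $G^{(c)}$, and so is zero.

Conversely, let $\varphi : \cS_k \to S(G)$ be a homomorphism. A multiple
of $\varphi$ by a power of $p$ lifts to $G_k$. By Drinfeld's rigidity
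lemma \cite[Lem.~1.1.3]{Katz}, a further such multiple lifts to a
homomorphism $\varphi_c : \cS_c \to G_c$ over $R/\pi^c$. As $G$ is smooth,
the local lifts of $\varphi_c$ to morphisms $\cS \to G$ form a Zariski
torsor $Z \to \cS$ under $G^{(c)}$. The points of $Z$ with values in a
formal scheme are the pairs $(s,x)$ of points of $\cS$ and $G$ such that
$x \equiv \varphi_c(s)$ modulo $\pi^c$. So $Z$ is a commutative group,
which is an extension of $\cS$ by a vector group. By universality we get a
homomorphism $E(\cS) \to Z \to G$. It induces the chosen multiple of
$\varphi$.
\end{proof}

By the lemma, the object $E(\cS)$ of $\cC$ depends functorially on $\cS_k$
alone. We now recall the known results on semi-abelian schemes that we
need. For a semi-abelian variety $S$ over $k$, a subspace
$F \subset D(S)_K$ and a sub-isocrystal $D'$ of $D(S)$, put
\[ \delta_F(D') := \dim \big( (D'_K + F)/F \big) - d(D'). \]

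\smallskip

(A) \emph{Every semi-abelian variety $S$ over $k$ lifts to a formal
semi-abelian scheme $\cS$. There is an isomorphism
$\Lie(E(\cS))_K \cong D(S)_K$, functorial in $S$, which takes $F(\cS)_K$
to the Hodge filtration of $\cS[p^{\infty}]$.}

This is Grothendieck--Messing theory up to isogeny: see
\cite{Messing, MM, BO} for abelian schemes, and \cite{AB, BM} for
semi-abelian schemes. The functoriality there is given by homomorphisms of
universal extensions which lift given homomorphisms modulo $\pi^c$. So it
agrees with ours, by the injectivity in Lemma~\ref{lem:hom}(ii).

\smallskip

(B) \emph{A subspace $F \subset D(S)_K$ equals $F(\cS)_K$ for some formal
semi-abelian scheme $\cS$ equipped with an isogeny $S \to \cS_k$, if and
only if $\delta_F \geq 0$ and $\delta_F(D(S)) = 0$.}

Indeed, these conditions say that $F$ is weakly admissible. By
\cite{CF} and \cite[Thm.~0.3]{Kisin} (see also \cite{Breuil}), they
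characterize the Hodge filtrations of the $p$-divisible groups over $R$
whose special fiber is isogenous to $S[p^{\infty}]$. Such a special fiber
is the $p$-divisible group of a quotient of $S$ by a finite subgroup. One
concludes by the Serre--Tate theorem for semi-abelian varieties \cite{BM},
according to which lifting the variety is equivalent to lifting its
$p$-divisible group.

\smallskip

Let $G$ be in $\cC$, and choose a lift $\cS$ of $S(G)$. By
Lemma~\ref{lem:hom}(ii), the identity of $S(G)$ comes from a unique
morphism $E(\cS) \to G$ in $\cC$. Its differential is a linear map
\[ h_G : D(S(G))_K \longrightarrow \Lie(G_K), \]
which is independent of $\cS$ and functorial in $G$. We show that
$G \mapsto (S(G),\Lie(G_K),h_G)$ is the required equivalence.

\smallskip

\emph{The functor is well defined and fully faithful.}
By Theorem~\ref{thm:che}, we may assume that $G$ is the push-out of some
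$E(\cS)$ by a linear map $\gamma : F(\cS) \to V$. Write $D := D(\cS_k)$
and $F := F(\cS)_K$. Then
\begin{equation}\label{eqn:pus}
G = (E(\cS) \times V)/F(\cS), \qquad \Lie(G_K) = (D_K \oplus V_K)/F,
\end{equation}
and $h_G$ is induced by the inclusion of the first summand. Thus
$\Kern(h_G) \subset F$, and (\ref{eqn:ineq}) follows from (B).

By (\ref{eqn:pus}), a morphism $G \to G'$ in $\cC$ is a pair of morphisms
$E(\cS) \to G'$ and $V \to G'$ which agree on $F(\cS)$. By
Lemma~\ref{lem:hom}, this is a pair consisting of
$\varphi \in \Hom(\cS_k,S(G'))_{\bQ}$ and a linear map
$\beta : V_K \to \Lie(G'_K)$ such that
$h_{G'} \circ D(\varphi) = \beta \circ \gamma$ on $F$. By (\ref{eqn:pus})
again, this is exactly a morphism of triples.

\smallskip

\emph{The functor is essentially surjective.}
Let $(S,\fg,h)$ be a triple, and $D := D(S)$. Among the subspaces $F$ of
$D_K$ which contain $\Kern(h)$ and satisfy $\delta_F \geq 0$, choose a
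maximal one. This is possible since $\Kern(h)$ is such a subspace, by
(\ref{eqn:ineq}). We claim that $\delta_F(D) = 0$.

Since $d$ is additive in exact sequences, we have
\[ \delta_F(D' + D'') + \delta_F(D' \cap D'') \leq
\delta_F(D') + \delta_F(D''). \]
Hence there is a largest sub-isocrystal $D_0$ with $\delta_F(D_0) = 0$.
Suppose that $\delta_F(D) > 0$. Then $(D_0)_K + F \neq D_K$, for otherwise
$\dim(D_K/F) = d(D_0) \leq d(D)$. Choose $v \in D_K$ outside
$(D_0)_K + F$, and let $F' := F + Kv$. If $D' \subset D_0$, then
$\delta_{F'}(D') = \delta_F(D') \geq 0$. If not, then
$\delta_{F'}(D') \geq \delta_F(D') - 1 \geq 0$. This contradicts the
maximality of $F$, and proves the claim.

By (B), we may replace $S$ with an isogenous variety and assume that
$F = F(\cS)_K$ for a lift $\cS$ of $S$. Choose a subspace
$V_K \subset \fg$ such that $V_K \cap h(D_K) = h(F)$ and
$V_K + h(D_K) = \fg$, and a lattice $V \subset V_K$ containing
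$h(F(\cS))$. Let $G$ be the push-out of $E(\cS)$ by $h : F(\cS) \to V$.
Since $\Kern(h) \subset F$, formula (\ref{eqn:pus}) shows that the triple
of $G$ is $(S,\fg,h)$.

\smallskip

\emph{The anti-affine groups.}
If $G$ is not anti-affine, then $G/G_{\ant}$ is a non-zero affine object
of $\cC$. By Theorem~\ref{thm:che}, it has a non-zero homomorphism to a
formal torus or to $\bG_a$. So $G$ is anti-affine if and only if it has no
such homomorphism. The triple of $\bG_a$ is $(0,K,0)$, and that of a
formal torus $T$ is $(T_k,D(T_k)_K,\id)$. Hence $\Hom(G,\bG_a) = 0$ if and
only if $h_G$ is surjective. Likewise, $\Hom(G,T)_{\bQ}$ consists of those
$\varphi \in \Hom(S(G),T_k)_{\bQ}$ such that $D(\varphi)$ vanishes on
$\Kern(h_G)$. This proves Theorem~\ref{thm:cla}.

\subsection{Examples}

Let $\cA$ be an abelian scheme over $R$, and $E_0 \subset \cA_k$ an
elliptic curve. The dilatation of $E_0$ in $\cA$ (see
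\cite[\S 3.2]{BLR90}) is a smooth commutative group scheme with generic
fiber $\cA_K$. Its special fiber is an extension of $E_0$ by a vector
group. We denote its completion by $G(\cA,E_0)$.

\begin{example}\label{ex:sur}
Let $R$ be as in Theorem~\ref{thm:cla}, and suppose that $\cA_K$ is a
simple abelian surface. The triple of $G := G(\cA,E_0)$ is
$(E_0,\Lie(\cA_K),h)$, where $h$ is a non-zero map between planes. If $h$
had rank $1$, then $(E_0,\Ima(h),h)$ would be the triple of a formal
elliptic curve with a non-zero homomorphism to the completion of $\cA$.
The curve and the homomorphism would be algebraic, contrary to the
simplicity of $\cA_K$. So $h$ is bijective.

Therefore $G$ is anti-affine, and is isogenous to the universal vector
extension of any lift $A$ of $E_0$. In particular, $G$ maps onto every
such $A$ with affine kernel. By Theorem~\ref{thm:coh}, $\oH^*(G) = R$.
\end{example}

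\begin{example}\label{ex:pos}
Let $R = k[[t]]$, where $k$ is algebraically closed of characteristic $p$.
By \cite{Oort}, there is an abelian scheme $\cA$ of dimension $3$ over $R$
such that $\cA_k$ is supersingular and $\cA_K$ has slopes $1/3$ and $2/3$.
Choose an elliptic curve $E_0 \subset \cA_k$, and let $G := G(\cA,E_0)$.

If $G$ were an extension of a formal abelian scheme $A$ by an affine
group, then $A$ would be an elliptic curve. Completing the generic fibers
at the origin, we would get a non-zero homomorphism from the formal Lie
group of $\cA_K$ to that of an elliptic curve over $K$. This is
impossible, as they have no slope in common. So Theorem~\ref{thm:che}
fails in characteristic $p$, even after finite extensions of $R$.
\end{example}

\begin{example}\label{ex:hei}
Let $\charc(K) = 0$, let $B$ be a formal elliptic curve, and define
$\lambda : \bG_a \to B$ by $\lambda(z) = \exp(\pi^c z)$ with $c \gg 0$.
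Equip $G := \bG_a^2 \times B$ with the group law
\[ (x,y,b)(x',y',b') = (x + x', \, y + y', \, b + b' + \lambda(xy')). \]
A homomorphism from $G$ to a commutative group kills the commutators
$\lambda(z)$. They fill an open subgroup of $B_K$, so the homomorphism
kills $B$. Thus its kernel is not affine, and commutativity is needed in
Theorem~\ref{thm:che}. Here $G_{\ant} = B$.
\end{example}

\begin{example}\label{ex:tor}
Let $A$ be an elliptic curve over $\bZ_p$, and $x$ a $\bZ_p$-point of
infinite order on the dual curve. Let $G$ be the corresponding formal
extension of $A$ by $\bG_m$. Then $G$ is anti-affine and $\oH^1(G)$ has
rank $1$. For $n \neq 0$, the direct summand of $H^1(G)$ on which $\bG_m$
acts with weight $n$ is $\bZ/p^r$, where $r$ is the largest integer such
that $nx \equiv 0$ modulo $p^r$. These integers are unbounded. So
$H^1(G_K,\cO)$ is not Hausdorff, and $\oH^*$ cannot be replaced by $H^*$
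in Theorem~\ref{thm:coh}, even after inverting $p$.
\end{example}

\end{document}
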